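\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\D{{\mathcal{D}}}
\def\HH{{\mathcal{H}}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rad}{rad}
\newcommand{\md}{\mathsf{mod}\text{-}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{A derived version of the second brick Brauer--Thrall conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be a finite dimensional algebra of finite global dimension
whose Euler form has corank at most two.
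We show that $A$ is silting-discrete if and only if
the endomorphism algebra of every silting complex has
only finitely many bricks of each dimension.
With no condition on the Euler form, we show that
every minimal brick-infinite algebra of finite global dimension
has a silting complex whose endomorphism algebra has
infinitely many bricks of one dimension.
Both statements are predicted by the second brick Brauer--Thrall
conjecture, which itself remains open.
\end{abstract}
\setcounter{section}{-1}

\section{Introduction}

In \cite{DIJ} Demonet, Iyama and Jasso showed that
a finite dimensional algebra $B$ has finitely many
basic two-term silting complexes if and only if
it has finitely many bricks.
Here the base field $k$ is algebraically closed,
a \textit{brick} is a finite dimensional module
whose endomorphism ring is $k$,
and objects are counted up to isomorphism.
Such an algebra is called \textit{brick-finite}.
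We call $B$ \textit{brick-discrete}
if it has finitely many bricks of each dimension.

The \textit{second brick Brauer--Thrall conjecture} (\cite{Mo,STV})
asserts that every brick-discrete algebra is brick-finite.
It is known for some classes of algebras,
for instance special biserial and biserial algebras (\cite{STV,MP2}).
The closest general result is due to Mousavand and Paquette \cite{MP3}:
the $g$-vector fan of a brick-discrete algebra
contains every lattice point.
This reduces the conjecture to Demonet's question
\cite[Question 3.49]{D}, whether a $g$-vector fan
containing every lattice point must be finite.
The remaining difficulty is that the rays of the fan might accumulate
in irrational directions only.

The derived analogue of brick-finiteness is \textit{silting-discreteness}.
By Aihara and Mizuno \cite{AM}, an algebra $A$ is silting-discrete
if and only if $\End(S)$ is brick-finite for every silting complex $S$.
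Thus the conjecture predicts that $A$ is silting-discrete
as soon as all the algebras $\End(S)$ are brick-discrete.
In this paper we study this prediction
for algebras of finite global dimension.
For such an algebra let
\[
\chi(X,Y)=\sum_{m\in\Z}(-1)^m\dim_k\Hom(X,Y[m])
\]
be the Euler form on $K_0(D^b(\md A))$.
Its \textit{corank} is the dimension of the radical of
the symmetric form $\chi(x,y)+\chi(y,x)$,
that is, of the fixed space of the Coxeter transformation.
An algebra is \textit{minimal brick-infinite} if it is not brick-finite
but all of its proper factor algebras are.
It would suffice to prove the conjecture for these algebras.

We prove the following theorem.
It puts no restriction on the number of simple modules
or on the representation type.

\begin{theorem}[Theorem \ref{main2}]\label{main}
Let $A$ be a finite dimensional algebra of finite global dimension
over an algebraically closed field.
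\begin{itemize}
\item[(1)]
Assume that the Euler form of $A$ has corank at most $2$.
Then $A$ is silting-discrete if and only if
$\End(S)$ is brick-discrete for every silting complex $S$.
\item[(2)]
Assume that $A$ is minimal brick-infinite or, more generally,
that $A$ has infinitely many basic tilting modules
of projective dimension at most $1$.
Then there is a silting complex $S$ such that
$\End(S)$ has infinitely many bricks of the same dimension.
\end{itemize}
\end{theorem}

This falls short of the conjecture in two respects.
The family of bricks which we find may lie in
a heart of $D^b(\md A)$ other than $\md A$.
Moreover, we do not obtain (1) in corank at least $3$,
nor either statement in infinite global dimension.

The proof has two independent parts.
First we show that if the quivers of the algebras $\End(S)$ have
boundedly many arrows, then the Euler form is bounded on
the indecomposable summands of two-term silting complexes
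(Proposition \ref{gram}).
For this we mutate repeatedly at one simple object,
which bounds the Betti numbers of its derived endomorphism algebra.
The estimate which follows is in the spirit of the bounds for
the cohomology of elliptic spaces (\cite[Section 32]{FHT}).
Secondly we study the $E$-invariant of Derksen and Fei \cite{DF}
near an accumulation direction of the fan (Proposition \ref{small}).
Here we use a variant of the fact that a positively homogeneous,
separately convex function of two real variables is convex (\cite{DM}).
Together the two parts force every accumulation direction
into the radical of the Euler form and out of every rational plane.

Section 1 collects what we need from silting theory.
Section 2 contains the proof of Theorem \ref{main}.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field,
$D=\Hom_k(-,k)$, and modules are finite dimensional right modules.
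We write $\Hom^m(X,Y)=\Hom(X,Y[m])$ and $\hom^m=\dim_k\Hom^m$,
and we omit $m$ when $m=0$.

\subsection{Two-Term Complexes}

The results of this subsection come from \cite{AIR,DIJ,F,MP1,MP3}.

Let $B$ be a finite dimensional algebra
and $V=K_0(\proj B)\otimes_\Z\R$.
We denote by $|\cdot|$ the $\ell^1$-norm on $V$
for the basis of indecomposable projective modules.
A \textit{lattice point} is an element of $K_0(\proj B)$,
and a \textit{rational point} is an element of $K_0(\proj B)\otimes_\Z\Q$.
For a module $L$ we define $x(L)$, linearly in $x\in V$,
by $[P](L)=\hom(P,L)$.
Then $|x(L)|\leq |x|\dim L$.

A \textit{two-term complex} is a complex $U=(U^{-1}\to U^0)$
of projective modules.
Its class, or $g$-vector, is $[U]=[U^0]-[U^{-1}]$.
We put $M(U)=H^0(U)$ and $N(U)=H^{-1}(\nu U)$,
where $\nu$ is the Nakayama functor.
For a module $L$ and a two-term complex $U'$ we have
\begin{equation}\label{formulas}
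\begin{split}
&\Hom(U,L)\cong\Hom(M(U),L),\qquad
\Hom^1(U,L)\cong D\Hom(L,N(U)),\\
&\Hom^1(U,U')\cong\Hom^1(U,M(U')),\qquad
[U](L)=\hom(U,L)-\hom^1(U,L).
\end{split}
\end{equation}
The functor $\Hom^1(U,-)$ is right exact on $\md B$.
The complex $U$ is \textit{presilting} if $\Hom^1(U,U)=0$,
and \textit{silting} if it also generates $K^b(\proj B)$
as a thick subcategory.

\begin{theorem}[\textup{\cite{AIR,DIJ}}]\label{twoterm}
$ $
\begin{itemize}
\item[(1)]
Every two-term presilting complex lies in $\add T$
for some two-term silting complex $T$.
The classes of the non-isomorphic indecomposable summands of $T$
form a basis of $K_0(\proj B)$.
\item[(2)]
A two-term presilting complex is determined by its class.
\item[(3)]
The two terms of a minimal two-term presilting complex have
no common nonzero direct summand.
\item[(4)]
$B$ is brick-finite if and only if it has finitely many
indecomposable two-term presilting complexes.
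\end{itemize}
\end{theorem}

We say that $B$ is \textit{$E$-finite}
if every lattice point $x$ is the class of
a two-term presilting complex, which is then denoted by $U_x$.
By Theorem \ref{twoterm}.(1), this means that
the $g$-vector fan contains every rational ray.

\begin{theorem}[\textup{\cite{MP3}}]\label{MP}
A brick-discrete algebra is $E$-finite.
\end{theorem}

The next two lemmas are known, and we include their short proofs.

\begin{lemma}[\textup{cf.\ \cite{F}}]\label{trop}
Let $U$ be a two-term presilting complex and $L$ a module. Then
\[
\hom(U,L)=\max_{L'\subset L}\,[U](L'),\qquad
\hom^1(U,L)=\max_{L'\subset L}\,\bigl(-[U](L/L')\bigr).
\]
The trace of $M(U)$ in $L$ is
the smallest submodule at which the maxima are attained.
\end{lemma}

\begin{proof}
We have $[U](L')\leq\hom(U,L')\leq\hom(U,L)$.
The second inequality is an equality
exactly when $L'$ contains the trace.
The trace is a quotient of a sum of copies of $M(U)$,
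so $\Hom^1(U,-)$ vanishes on it,
and for the trace the first inequality is an equality too.
The second formula follows by subtracting $[U](L)$.
\end{proof}

From now on tilting modules have projective dimension at most $1$.

\begin{lemma}[\textup{\cite{MP1}}]\label{minimal}
A minimal brick-infinite algebra $B$ has
infinitely many basic tilting modules.
\end{lemma}

\begin{proof}
By \cite{AIR}, $U\mapsto M(U)$ is a bijection from
basic two-term silting complexes to basic support $\tau$-tilting modules,
and $M=M(U)$ is a tilting module over $B/\ann M$.
The trace of $M$ in $DB$ is $D(B/\ann M)$.
By Lemma \ref{trop}, no other submodule of $DB$ has
the same dimension vector.
Hence only finitely many ideals occur as $\ann M$.
By minimality each nonzero one occurs for finitely many $M$.
So infinitely many $M$ are faithful.
\end{proof}

\subsection{Silting Complexes and Simple-Minded Collections}

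This subsection follows Koenig and Yang \cite{KY}.

Let $A$ be an algebra of finite global dimension with $n$ simple modules,
and put $\D=D^b(\md A)\simeq K^b(\proj A)$.
An object $S$ is \textit{silting} if $\Hom^m(S,S)=0$ for $m>0$
and $S$ generates $\D$ as a thick subcategory.
Objects $X_1,\dots,X_n$ form a \textit{simple-minded collection}
if they generate $\D$, $\hom(X_i,X_j)=\delta_{ij}$
and $\Hom^m(X_i,X_j)=0$ for $m<0$.

\begin{theorem}[\textup{\cite[Sections 5--7]{KY}}]\label{KY}
$ $
\begin{itemize}
\item[(1)]
Let $S=S_1\oplus\dots\oplus S_n$ be a basic silting complex. Then
\[
\HH_S=\{X\in\D\mid \Hom^m(S,X)=0\text{ for }m\neq0\}
\]
is the heart of a bounded t-structure, and $\HH_S\simeq\md\End(S)$.
Its simple objects $X_1,\dots,X_n$ form a simple-minded collection
with $\hom^m(S_i,X_j)=\delta_{ij}\delta_{m0}$.
Every simple-minded collection arises in this way.
\item[(2)]
Let $X_1,\dots,X_n$ be a simple-minded collection with
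$\Hom^1(X_i,X_i)=0$.
For $j\neq i$ put $a_j=\hom^1(X_j,X_i)$ and form the universal extension
\[
X_i^{\oplus a_j}\longrightarrow X_j'\longrightarrow X_j
\longrightarrow X_i[1]^{\oplus a_j}.
\]
Then $X_i[1]$ and the objects $X'_j$ form a simple-minded collection,
called the mutation at $i$.
\end{itemize}
\end{theorem}

By (1), every object of $\D$ is a finite iterated extension of
shifts of the members of any given simple-minded collection.

Let $S$ be a basic silting complex and $B=\End(S)$.
We identify $K_0(\D)$ with $K_0(\proj B)$ by $[S_i]\mapsto[\Hom(S,S_i)]$.
A silting complex $T$ is \textit{two-term with respect to $S$}
if it is the cone of a morphism in $\add S$.
In this case there is a triangle $S\to T'\to T''\to S[1]$
with $T',T''\in\add T$ (see \cite{AI}).

\begin{theorem}\label{relative}
$ $
\begin{itemize}
\item[(1)] \textup{(\cite[Appendix A]{BY})}
The basic silting complexes in $\D$ which are two-term with respect to $S$
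correspond bijectively to the basic two-term silting complexes over $B$.
The bijection preserves the classes of the indecomposable summands.
\item[(2)] \textup{(\cite[Theorem 2.4]{AM})}
$A$ is silting-discrete if and only if
these sets are finite for every $S$.
Equivalently, $\End(S)$ is brick-finite for every $S$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem 0.1}

We keep the notation of Section 1.2.
The first lemma is the trace argument of Lenzing and Igusa \cite{L,I},
applied to a silting complex.

\begin{lemma}\label{noloop}
Every member $X$ of a simple-minded collection in $\D$
satisfies $\Hom^1(X,X)=0$.
\end{lemma}

\begin{proof}
Let $S$ be the corresponding basic silting complex and $B=\End(S)$.
The derived endomorphism algebra of $S$ is quasi-isomorphic to
a dg algebra concentrated in degrees $\leq 0$ with $H^0=B$.
So its zeroth Hochschild homology is $B/[B,B]$.
Hochschild homology is a derived invariant of dg algebras (\cite{K}),
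hence $B/[B,B]\cong A/[A,A]$.
Since $A$ has finite global dimension,
we have $\rad A\subset[A,A]$ by \cite{L}.
Therefore $\dim B/[B,B]=n$.
A loop in the quiver of $B$ would give a surjection from $B$ onto
the commutative algebra $k[t]/(t^2)\times k^{n-1}$,
which has dimension $n+1$.
\end{proof}

For a positive integer $c$ we consider the following condition on $A$.
\begin{equation*}
(\mathcal{B}_c)\qquad
\hom^1(X_j,X_i)\leq c\quad
\text{for every simple-minded collection and all }i,j.
\end{equation*}

\begin{prop}\label{ext-bound}
For every $w\geq 1$ there is a constant $C(w)$ with the following property.
Assume $(\mathcal{B}_c)$.
Let $X_1,\dots,X_n$ be a simple-minded collection,
and assume that $\Hom^m(X_i,X_i)=0$ for $m>w$.
Then $\hom^m(X_j,X_i)\leq c\,C(w)$ for all $j$ and $m$.
\end{prop}

\begin{proof}
Put $X=X_i$ and $e_p=\hom^p(X,X)$.
Then $e_p=0$ for $p<0$ and $e_0=1$, and $e_1=0$ by Lemma \ref{noloop}.

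\textit{Step 1.}
We represent objects of $\D$ by bounded complexes of projective modules.
Let $R'=\Hom^{\bullet}(X,X)$ be the endomorphism dg algebra,
and choose a complement $R^2$ of $d(R'^1)$ in $R'^2$.
Then $R=k\oplus R^2\oplus R'^{\geq3}$ is
a quasi-isomorphic dg subalgebra with $R/R^{\geq2}=k$.
For $Z\in\D$ put
\[
\beta_q(Z)=\dim H^q\bigl(k\otimes_R^{\mathbf{L}}\Hom^\bullet(Z,X)\bigr).
\]
For a triangle $Z'\to Z\to Z''\to Z'[1]$ we have
$\beta_q(Z)\leq\beta_q(Z')+\beta_q(Z'')$.
Also $\beta_q(X[m])=\delta_{qm}$.

Suppose that $\Hom^m(Z,X)=0$ for $m<m_0$.
Since $R^0=k$ and $R^1=0$, we can adjoin generators degree by degree
and obtain a minimal semi-free resolution
$R\otimes_kG\to\Hom^\bullet(Z,X)$.
Here $G$ is a graded vector space with $G^q=0$ for $q<m_0$,
and $d(G)\subset R^{\geq2}\otimes_k G$.
Thus $\beta_q(Z)=\dim G^q$, and $\beta_q(Z)=0$ for $q<m_0$.
The filtration $R^{\geq p}\otimes_k G$ is finite in each degree.
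It gives a spectral sequence
\begin{equation}\label{ss}
E_2^{p,q}=H^p(R)\otimes_kG^q\ \Longrightarrow\ \Hom^{p+q}(Z,X),
\qquad d_r:E_r^{p,q}\to E_r^{p+r,q-r+1}.
\end{equation}

\textit{Step 2.}
We claim that $\beta_q(X_j)\leq c$ for all $j$ and $q$.
This is clear for $j=i$, so let $j\neq i$.
After $m$ mutations at $i$, the $i$-th member of the collection is $X[m]$.
Let $Z_m$ be the $j$-th member, so that $Z_0=X_j$.
By Theorem \ref{KY}.(2) and $(\mathcal{B}_c)$ there are triangles
\[
Z_{m+1}\longrightarrow Z_m\longrightarrow X[m+1]^{\oplus a_m}
\longrightarrow Z_{m+1}[1],\qquad a_m\leq c .
\]
Since $Z_m$ and $X[m]$ are different members of one collection,
$\Hom^q(Z_m,X)=0$ for $q\leq m$.
Hence $\beta_q(Z_m)=0$ for $q\leq m$.
So $\beta_q(X_j)=0$ for $q\leq0$, and for $q\geq1$ we get
\[
\beta_q(X_j)\leq\beta_q(Z_q)+\sum_{m=0}^{q-1}a_m\delta_{q,m+1}\leq c .
\]
This proves the claim.
Every $Z\in\D$ is a finite iterated extension of shifts of the $X_j$,
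so the sequence $(\beta_q(Z))_q$ is bounded for each $Z$.

\textit{Step 3.}
Let $S$ be the silting complex of the collection,
and put $h_q=\beta_q(S_i)$.
The complex $\Hom^\bullet(S_i,X)$ has
one-dimensional cohomology, concentrated in degree $0$.
So $h_q=0$ for $q<0$, $h_0=1$,
and $E_\infty^{p,q}=0$ in (\ref{ss}) for $p\geq1$.
Hence for $p\geq 1$ and $q\geq 0$
\[
e_ph_q\leq\sum_{r\geq2}e_{p+r}h_{q-r+1}+\sum_{r\geq2}e_{p-r}h_{q+r-1}.
\]
Let $0<t<1$.
By Step 2 the series $\sum_qh_qt^q$ converges to a positive number.
We multiply the inequality by $t^q$, sum over $q\geq0$
and divide by this number. We obtain
\[
e_p\leq\sum_{r\geq2}e_{p+r}t^{r-1}+\sum_{r\geq2}e_{p-r}t^{1-r}.
\]
Put $e=e_0+\dots+e_w$ and $\rho_p=(e_0+\dots+e_p)/e$.
For $1\leq p\leq w$ the last inequality gives
$\rho_p\leq t+2t^{-w}\rho_{p-1}$.
Taking $t=\rho_p/2$ we find
\[
\rho_{p-1}\geq\tfrac12\,(\rho_p/2)^{w+1}.
\]
Since $\rho_w=1$, the number $\rho_0=1/e$ is bounded below by
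a positive constant $1/C(w)$ which depends only on $w$.

Finally, (\ref{ss}) for $Z=X_j$ and Step 2 give
\[
\hom^m(X_j,X)\leq\sum_pe_p\,\beta_{m-p}(X_j)\leq c\,C(w).
\qedhere
\]
\end{proof}

\begin{prop}\label{gram}
Assume $(\mathcal{B}_c)$ and fix a basic silting complex $S$.
When $T=T_1\oplus\dots\oplus T_n$ runs through
the basic silting complexes which are two-term with respect to $S$,
only finitely many matrices $(\chi(T_i,T_j))_{i,j}$ occur.
\end{prop}

\begin{proof}
The heart $\HH_S$ is a length category with finitely many simple objects,
and $A$ has finite global dimension.
So there is $w\geq1$ such that $\Hom^m(\HH_S,\HH_S)=0$ for $m\geq w$.
Let $X_1,\dots,X_n$ be the simple objects of $\HH_T$.
The triangle $S\to T'\to T''\to S[1]$ shows that
$\Hom^m(S,X_i)=0$ for $m\neq-1,0$.
Thus $X_i$ is an extension of an object of $\HH_S$
by an object of $\HH_S[1]$.
Therefore $\Hom^m(X_j,X_i)=0$ unless $0\leq m\leq w$.
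By Proposition \ref{ext-bound},
only finitely many integer matrices $(\chi(X_i,X_j))_{i,j}$ occur.

Since $\chi(T_i,X_j)=\delta_{ij}$,
we have $[T_i]=\sum_l\chi(T_l,T_i)[X_l]$.
Applying $\chi(-,X_j)$ we see that $(\chi(T_i,T_j))_{i,j}$ is
the transposed inverse of $(\chi(X_i,X_j))_{i,j}$.
\end{proof}

We turn to the second part of the argument.
Up to Corollary \ref{radical}, $B$ is an arbitrary $E$-finite algebra.
We put $b=\dim_kB$ and use the notation of Section 1.1.

Let $\mathcal{G}$ be the set of classes of
indecomposable two-term presilting complexes.
Let $x\neq0$ be a rational point.
Decomposing $U_{mx}$, where $mx$ is a lattice point and $m>0$,
we obtain a well-defined expression
\begin{equation}\label{decomp}
x=\sum_ia_ig_i,\qquad a_i\in\Q_{>0},
\end{equation}
in which the $g_i\in\mathcal{G}$ are distinct classes of summands of
one two-term silting complex.
By Theorem \ref{twoterm}.(3) we have $|x|=\sum_ia_i|g_i|$.
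We put
\[
a(x)=\max_ia_i .
\]

For lattice points $x,y$ we consider the symmetrized $E$-invariant
\[
F(x,y)=\hom^1(U_x,U_y)+\hom^1(U_y,U_x).
\]
By (\ref{formulas}) it equals $\hom(U_y,N(U_x))+\hom^1(U_y,M(U_x))$.
So Lemma \ref{trop} gives
\begin{equation}\label{F}
F(x,y)=\max_{L\subset N(U_x)}y(L)\ +\
\max_{M(U_x)\twoheadrightarrow L}\bigl(-y(L)\bigr).
\end{equation}
By Theorem \ref{twoterm}.(3), $\dim M(U_x)+\dim N(U_x)\leq b|x|$. Hence
\begin{equation}\label{lip}
|F(x,y)-F(x,y')|\leq b\,|x|\,|y-y'| .
\end{equation}
The function $F$ is symmetric,
and it is positively homogeneous in each variable.
So it extends to rational points, and by (\ref{lip})
to a continuous function on $V\times V$.
The extension is symmetric, non-negative and convex in each variable.
It satisfies (\ref{lip}) and $F(x,x)=0$.
For $x$ as in (\ref{decomp}) we have $F(x,-)=\sum_ia_iF(g_i,-)$.

\begin{define}
A limit vector of $B$ is a vector
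$\theta=\lim_{m\to\infty}g^{(m)}/|g^{(m)}|$ in $V$,
where the $g^{(m)}\in\mathcal{G}$ are pairwise distinct.
\end{define}

Note that $|\theta|=1$ and $|g^{(m)}|\to\infty$.
By Theorem \ref{twoterm}, a limit vector exists
if and only if $B$ is not brick-finite.

\begin{lemma}\label{star}
Let $\theta$ be a limit vector, $x\neq 0$ a rational point,
and $ag$ one of the terms $a_ig_i$ of \textup{(\ref{decomp})}.
\begin{itemize}
\item[(1)] $F(g,y)=0$ whenever $|y-x|\leq a/(b|g|)$.
\item[(2)] $F(g,2\theta-x)\geq a$.
\end{itemize}
In particular, $\theta$ is not a multiple of a rational point.
\end{lemma}

\begin{proof}
Let $\mathcal{L}$ be the finite set consisting of
the linear forms $y\mapsto y(L)$,
for the nonzero submodules $L$ of $N(U_g)$,
and $y\mapsto-y(L)$, for the nonzero quotients $L$ of $M(U_g)$.
Each $\ell\in\mathcal{L}$ satisfies $|\ell(y)|\leq b|g||y|$.
By (\ref{F}) we have $F(g,y)\geq\ell(y)$,
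and $F(g,y)=0$ if and only if $\ell(y)\leq0$ for all $\ell\in\mathcal{L}$.

For $0\neq L\subset N(U_g)$, the formulas (\ref{formulas}) give
$\Hom(U_g,L)=0$ and $\Hom^1(U_g,L)\neq0$.
For a nonzero quotient $L$ of $M(U_g)$ they give
$\Hom(U_g,L)\neq0$ and $\Hom^1(U_g,L)=0$.
Hence $\ell(g)\leq-1$ for every $\ell\in\mathcal{L}$.
Since $F(g,x-ag)=0$, it follows that
\[
\ell(x)\leq-a\qquad\text{for all }\ell\in\mathcal{L}.
\]
This implies (1).

Suppose that $\ell(\theta)<0$ for all $\ell\in\mathcal{L}$.
Then for $m\gg0$ we have $\ell(g^{(m)}-g)<0$ for all $\ell$,
and so $F(g,g^{(m)}-g)=0$.
Hence $U_g\oplus U_{g^{(m)}-g}$ is presilting of class $g^{(m)}$.
It is decomposable for $m\gg 0$, while $U_{g^{(m)}}$ is indecomposable.
This contradicts Theorem \ref{twoterm}.(2).
Therefore $\ell(\theta)\geq0$ for some $\ell\in\mathcal{L}$, and
$F(g,2\theta-x)\geq2\ell(\theta)-\ell(x)\geq a$. This is (2).

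If $\theta$ were a multiple of a rational point,
it would be rational because $|\theta|=1$.
Then (1) and (2) would contradict each other for $x=\theta$.
\end{proof}

\begin{lemma}\label{blowup}
Let $\theta\in V$ with $|\theta|=1$.
Let $x_m=\theta+s_mv_m$, where $s_m>0$, $s_m\to0$,
$|v_m|=1$ and $v_m\to v$.
Then a subsequence of the functions
\[
p_m(t)=s_m^{-1}F(x_m,\theta+ts_mv_m)\qquad(t\in\R)
\]
converges pointwise to a function which is affine on $(-\infty,1]$.
\end{lemma}

\begin{proof}
The function $F(\theta,-)$ is convex and Lipschitz,
and it vanishes at $\theta$.
Let $\alpha(u)=\lim_{s\to0+}s^{-1}F(\theta,\theta+su)$
be its directional derivative there.

The $p_m$ are convex and vanish at $t=1$,
and they are uniformly Lipschitz by (\ref{lip}).
So a subsequence converges to a convex function $p$ with $p(1)=0$.
By the symmetry of $F$ we have $p(0)=\alpha(v)$.
For $K>0$, (\ref{lip}) in the first variable gives
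\[
p_m(-K)\leq s_m^{-1}F(\theta,\theta-Ks_mv_m)+b\,|\theta-Ks_mv_m| .
\]
Together with the convexity of $p$ this yields
\begin{equation}\label{sandwich}
(K+1)\alpha(v)\leq p(-K)\leq K\alpha(-v)+b .
\end{equation}
Letting $K\to\infty$ we get $\alpha(v)\leq\alpha(-v)$.
The same argument for the sequence $\theta-s_mv_m$ gives
the opposite inequality, so $\alpha(v)=\alpha(-v)$.

Now $f(t)=p(t)-(1-t)\alpha(v)$ is convex,
and by (\ref{sandwich}) it is non-negative and bounded on $(-\infty,0]$.
Hence $f$ is non-decreasing.
Since $f(0)=f(1)=0$, it vanishes on $(-\infty,1]$.
\end{proof}

\begin{prop}\label{small}
Let $\theta$ be a limit vector. Then
\[
a(x)^2=o(|x-\theta|)
\]
as $x$ tends to $\theta$ through rational points.
\end{prop}

\begin{proof}
Suppose not.
Then there are $\kappa>0$ and rational points $x_m=\theta+s_mv_m$
as in Lemma \ref{blowup} such that $|x_m|\leq2$ and
$a_m:=a(x_m)$ satisfies $a_m^2\geq\kappa s_m$.
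Let $a_mg_m$ be a term with largest coefficient
in the expression (\ref{decomp}) for $x_m$.
Then $a_m|g_m|\leq|x_m|\leq2$. Put
\[
u_m(t)=s_m^{-1}a_mF(g_m,\theta+ts_mv_m).
\]
The function $u_m$ is convex.
So is $p_m-u_m$, which is the sum of the corresponding functions
for the other terms of (\ref{decomp}).
Moreover $u_m(1)=0$, and $u_m$ has Lipschitz constant at most $2b$.
Passing to a subsequence, we may assume that $u_m\to u$ and $p_m\to p$,
with $p$ affine on $(-\infty,1]$.
As $u$ and $p-u$ are both convex, $u$ is affine on $(-\infty,1]$.

By Lemma \ref{star}.(1), $u_m(t)=0$ when $|1-t|\leq a_m/(b|g_m|s_m)$, and
\[
\frac{a_m}{b|g_m|s_m}=\frac{a_m^2}{b\,(a_m|g_m|)\,s_m}\geq\frac{\kappa}{2b}.
\]
So $u$ vanishes near $t=1$, and therefore on all of $(-\infty,1]$.
On the other hand, Lemma \ref{star}.(2) gives
$u_m(-1)\geq a_m^2/s_m\geq\kappa$. This is a contradiction.
\end{proof}

\begin{cor}\label{radical}
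Let $\theta$ be a limit vector of an $E$-finite algebra $B$.
\begin{itemize}
\item[(1)]
$\theta$ lies in no rational subspace of $V$ of dimension at most $2$.
\item[(2)]
Let $\chi$ be a bilinear form on $V$.
Assume that the numbers $\chi([U],[U'])$ are bounded,
where $U$ and $U'$ run through the pairs of
indecomposable summands of a common two-term silting complex
\textup{(}$U=U'$ is allowed\textup{)}.
Then $\chi(\theta,y)+\chi(y,\theta)=0$ for all $y\in V$.
\end{itemize}
\end{cor}

\begin{proof}
$(1)$
Suppose the contrary.
By Lemma \ref{star}, $\theta$ is then a positive multiple of
$y_1+\xi y_2$, where $y_1,y_2$ are linearly independent lattice points
and $\xi$ is irrational.
By Dirichlet's theorem there are integers $p,q$, with $q$ arbitrarily large,
such that $|\xi-p/q|<q^{-2}$.
Put $\gamma=qy_1+py_2$ and $x=\gamma/|\gamma|$.
Then $x$ is rational, $|\gamma|=O(q)$ and $|x-\theta|=O(q^{-2})$.
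The coefficients of $\gamma$ in (\ref{decomp}) are integers,
so $a(x)\geq1/|\gamma|$.
This contradicts Proposition \ref{small}.

$(2)$
Since $\chi(g^{(m)},g^{(m)})$ is bounded, we have $\chi(\theta,\theta)=0$.
The expression (\ref{decomp}) has at most $\dim V$ terms,
so $\chi(x,x)=O(a(x)^2)$ for rational $x$.
By Proposition \ref{small}, $\chi(x,x)=o(|x-\theta|)$
as $x$ tends to $\theta$ through rational points.
These points are dense, so the differential of
$x\mapsto\chi(x,x)$ vanishes at $\theta$.
\end{proof}

It remains to put the two parts together.

\begin{theorem}[Theorem \ref{main}]\label{main2}
Let $A$ be a finite dimensional algebra of finite global dimension
over an algebraically closed field.
\begin{itemize}
\item[(1)]
If the Euler form of $A$ has corank at most $2$,
then $A$ is silting-discrete if and only if
$\End(S)$ is brick-discrete for every silting complex $S$.
\item[(2)]
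If $A$ has infinitely many basic tilting modules,
in particular if $A$ is minimal brick-infinite,
then $\End(S)$ is not brick-discrete for some silting complex $S$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $A$ is basic, and we need only consider basic $S$.
If $A$ is silting-discrete, then every $\End(S)$ is brick-finite
by Theorem \ref{relative}.(2), and so brick-discrete.

From now on assume that every $\End(S)$ is brick-discrete.
If two distinct simple modules had an extension space of
dimension at least $2$, their non-split extensions would give
infinitely many bricks of length $2$.
So $(\mathcal{B}_1)$ holds, by Theorem \ref{KY}.(1) and Lemma \ref{noloop}.
Let
\[
W=\{x\in K_0(\D)\otimes_\Z\R\mid \chi(x,y)+\chi(y,x)=0\text{ for all }y\}.
\]
This is a rational subspace, and its dimension is the corank.
Let $S$ be any basic silting complex and $B=\End(S)$.
By Theorem \ref{MP}, $B$ is $E$-finite.
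By Theorem \ref{relative}.(1) and Proposition \ref{gram},
the Euler form of $\D$ satisfies
the hypothesis of Corollary \ref{radical}.(2). Therefore
\begin{equation}\label{inW}
\text{every limit vector of $B$ lies in $W$.}
\end{equation}

$(1)$
If $\dim W\leq2$, then (\ref{inW}) and Corollary \ref{radical}.(1) show that
$B$ has no limit vector. So $B$ is brick-finite.
Since $S$ was arbitrary, $A$ is silting-discrete
by Theorem \ref{relative}.(2).

$(2)$
We show that, under our assumption,
$A$ has only finitely many basic tilting modules.
Take $S=A$ and consider the rational polyhedral cone
\[
\mathcal{C}=\{x\mid x(L)\geq0\text{ for every quotient $L$ of }DA\}.
\]
We have $\Hom^1(U,DA)\cong DH^{-1}(U)$ for a two-term complex $U$.
So by Lemma \ref{trop} a lattice point $x$ lies in $\mathcal{C}$
if and only if $U_x$ is isomorphic in $\D$ to a module.
In this case $\Hom^m(U_x,U_x)=0$ for $m\neq0$, and hence
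\begin{equation}\label{positive}
\chi(x,x)=\dim\End(U_x)>0
\quad\text{for every lattice point }0\neq x\in\mathcal{C}.
\end{equation}

Suppose that there are infinitely many basic tilting modules.
Their indecomposable summands give infinitely many
elements of $\mathcal{G}\cap\mathcal{C}$,
so $\mathcal{C}$ contains a limit vector.
By (\ref{inW}), the rational polyhedral cone $\mathcal{C}\cap W$ is nonzero.
Hence it contains a lattice point $x\neq0$.
Then $\chi(x,x)=0$, contrary to (\ref{positive}).

The statement on minimal brick-infinite algebras
now follows from Lemma \ref{minimal}.
\end{proof}

\begin{rem}
When the proof is applied to $S=A$,
the other silting complexes enter only through $(\mathcal{B}_c)$.
Let $A$ have finite global dimension and satisfy $(\mathcal{B}_c)$
for some $c$.
Assume that $A$ is brick-infinite, and that
it has corank at most $2$ or infinitely many basic tilting modules.
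Then the same argument shows that $A$ is not $E$-finite.
By Theorem \ref{MP}, the category $\md A$ itself then contains
infinitely many bricks of the same dimension.
\end{rem}

\end{document}
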